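# Optimal Transport from Sublinear Samples: Statistical Theory for Arbitrary Ground Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the optimal transport cost between two unknown probability distributions on $N$ points can be estimated consistently from $o(N)$ observations, uniformly over all bounded ground costs. The same holds for entropy regularized transport, uniformly in the regularization parameter. In this regime almost all points remain unobserved and the empirical transport cost is inconsistent. Without regularization, the estimator runs in time almost linear in the size of the cost matrix, and it also finds a sparse support for an almost optimal plan. For the total variation distance, the critical sample size is known to be $N/\log N$. We show that this does not generalize: for no $a>0$ do $N/(\log N)^a$ observations suffice on all finite metric spaces.

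The method is a column generation scheme whose dual variables are never known, and are seen only through very noisy estimates. We give applications to colocalization analysis and to monotonicity of distributions on arbitrary partial orders.

***MSC 2020 subject classification*** Primary: 62G05, 62C20, 49Q22. Secondary: 90C08, 68W20.

## 1 Introduction

Optimal transport (OT) compares probability distributions by means of a ground cost, and it is now a standard tool for analysing images and histograms. Let $\mathcal X$ be a set of $N$ points, $\Delta_N$ the simplex of probability vectors on $\mathcal X$, and $c\in[0,1]^{N\times N}$ a known cost. Write $\mathcal F(r,s)$ for the set of transport plans with marginals $r,s\in\Delta_N$. The OT cost and its entropy regularization (Cuturi, 2013) are
$$T_c(r,s)=\min_{\pi\in\mathcal F(r,s)}\langle c,\pi\rangle,\qquad T_{c,\lambda}(r,s)=\min_{\pi\in\mathcal F(r,s)}\langle c,\pi\rangle+\lambda\,\mathrm{KL}(\pi\,|\,r\otimes s).\tag{1.1}$$
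If $c=d^p$ for a metric $d$, then $T_c=W_p^p$ is the $p$-th power of the Wasserstein distance. We observe independent samples of size $n$ from $r$ and $s$, with empirical distributions $\hat r_n$ and $\hat s_n$.

For fixed $N$ and $n\to\infty$, inference is well understood. Sommerfeld and Munk (2018) found the limit law of $T_c(\hat r_n,\hat s_n)$, and Klatt, Tameling and Munk (2020) found that of the regularized plan. In applications, however, $n$ is often smaller than $N$. The latter paper, for example, analyses images of $666\times666$ pixels through $50{,}000$ resampled points. The empirical cost can still be accurate if the ground space has low dimension (Do Ba et al., 2011; Sommerfeld et al., 2019) or if the regularization is strong (Rigollet and Stromme, 2025; González-Sanz, Nutz and Stromme, 2026). In general it fails. For $c_{ij}=\mathbb 1\{i\ne j\}$ and uniform $r=s$,
$$T_{c,\lambda}(r,s)\le\lambda\log N,\qquad\text{whereas}\qquad \mathbb E\,T_{c,\lambda}(\hat r_n,\hat s_n)\ge1-n/N .\tag{1.2}$$

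For this particular cost, $T_c$ is the total variation distance, and better estimators exist. Consistent estimation is possible exactly when $n\gg N/\log N$ (Valiant and Valiant, 2011; Jiao, Han and Weissman, 2018). These estimators use that total variation is a sum of $N$ terms, each involving a single point. A general transport cost has no such decomposition. Niles-Weed and Rigollet (2022) transferred the lower bound for total variation to Wasserstein distances on the Euclidean cube, and asked whether a corresponding gain over the empirical distance is possible; see also Liang (2019) and Kato and Wang (2026). To our knowledge, it was not known whether fewer than order $N$ observations suffice on every $N$-point space.

We answer this question. Let
$$\mathcal R(N,n)=\sup_{c\in[0,1]^{N\times N},\ \lambda\ge0}\ \inf_{\hat T}\ \sup_{r,s\in\Delta_N}\mathbb E\,\big|\hat T-T_{c,\lambda}(r,s)\big|$$
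be the minimax risk for the least favourable cost. Our main result (Theorems 4.1 and 4.2) is that
$$\mathcal R(N,n)\longrightarrow0\qquad\text{for a sequence of sample sizes } n=o(N).\tag{1.3}$$
No structure of the cost is needed. The gain is necessarily smaller than for total variation, since (Theorem 4.4)
$$\liminf_{N\to\infty}\mathcal R\big(N,\,N/(\log N)^a\big)>0\qquad\text{for every }a>0.\tag{1.4}$$
Hence the sample complexity of OT is neither $N$ nor $N/\log N$. The two results determine it up to a factor $(\log N)^{o(1)}$.

Our estimator enlarges a sparse set of admissible pairs by adding violated dual constraints, as sparse OT solvers do (Schmitzer, 2016). The difficulty is that no individual dual variable can be estimated accurately, so we never know which constraints are violated. Lemma 3.3 finds many of them nevertheless. It combines the dichotomy behind the graph container method (Kleitman and Winston, 1982) with an energy decrement argument of the kind used by Trevisan, Tulsiani and Vadhan (2009). Other borrowed ideas are credited where they occur.

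Section 2 studies how sparse transport problems depend on their data. Section 3 develops the estimation scheme in a Poisson model, and Section 4 states the main theorems. Section 5 contains two applications. All proofs are collected in Appendix A.

Throughout, $C$ denotes absolute constants, $\|\cdot\|$ is the Euclidean norm, and $[t]_0^1$ is $t$ truncated to $[0,1]$. The number of logarithms needed to bring $N$ to at most one is $\log^*N$.

## 2 Sensitivity Analysis for Sparse Transport Problems

It is convenient to maximize a gain under inequality constraints. Let $V=V_1\sqcup V_2$ have $m$ elements and put $E=V_1\times V_2$. Fix gains $g\in[0,1]^E$. For capacities $\theta\in\mathbb R_{\ge0}^V$ and a graph $H\subseteq E$, linear programming duality gives
$$M_H(\theta):=\max\Big\{\sum_{e\in H}g_e\pi_e\ \Big|\ \pi\in\mathbb R^H_{\ge0},\ \pi(v)\le\theta_v\text{ for all }v\Big\}=\min_{y\in P_H}\langle\theta,y\rangle .\tag{2.1}$$
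Here $\pi(v)=\sum_{e\ni v}\pi_e$ and $P_H=\{y\in\mathbb R_{\ge0}^V\mid y_u+y_v\ge g_{uv}\text{ for all }uv\in H\}$. Truncation at one preserves $P_H$. Hence $M_H$ is $1$-Lipschitz for the $\ell_1$-norm.

From now on $\theta\in[0,1]^V$, and $\varepsilon$ is the reciprocal of a sufficiently large integer. We regularize the dual problem,
$$\Psi_H=\min_{y\in P_H}\ \langle\theta,y\rangle+\frac\varepsilon2\|y\|^2,\tag{2.2}$$
and call its unique minimizer $y^H\in[0,1]^V$ the vector of *prices*. A pair $uv\in E$ is *$t$-violated* if $y^H_u+y^H_v<g_{uv}-t$.

**Theorem 2.1.** *Let $H\subseteq H'\subseteq E$.*

1. *It holds that $0\le M_H(\theta)\le\langle\theta,y^H\rangle\le\Psi_H\le M_H(\theta)+\varepsilon m/2\le2m$.*
2. *If $H'$ contains $k$ disjoint $\varepsilon$-violated pairs, then $\Psi_{H'}\ge\Psi_H+\varepsilon^3k/4$.*
3. *If $E$ does not contain $\varepsilon m$ disjoint $5\varepsilon$-violated pairs, then $M_E(\theta)\le M_H(\theta)+8\varepsilon m$.*
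4. *Let $H$ have degrees at most $\Delta$, where $\Delta\ge1$, and let $R\in\mathbb N$. There is an explicit map $\tilde y:[0,1]^V\to[0,1]^V$ such that*
$$\|\tilde y(\theta)-y^H\|^2\le\frac{8\Delta m}{\varepsilon^2R}\qquad\text{for all }\theta.$$
*Each $\tilde y_v$ depends only on the capacities within distance $R$ of $v$ in $H$, and is $(2^R/\varepsilon)$-Lipschitz for the supremum norm.*

By the first three statements, a number of successful enlargements of $H$ that depends only on $\varepsilon$ makes $H$ almost optimal. By the last, the prices on a sparse graph are essentially local functions of the capacities.

## 3 Column Generation with Unobserved Prices

**Definition 3.1 (Batch).** Let $x\in\mathbb R_{\ge0}^V$ be unknown. Suppose that $\theta_v=\chi_v(e^{-x_v})$ for known functions $\chi_v:[0,1]\to[0,1]$ with Lipschitz constant at most $\varepsilon^{-50}$. A *batch* is a vector of independent counts $Z_v\sim\mathrm{Poi}(x_v)$.

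In our application almost all counts are zero. The prices still admit almost unbiased estimates, whose covariance is enormous but does not grow with $m$. The construction joins two known ideas: estimating a global quantity through a local algorithm (Parnas and Ron, 2007), and the Euler smoothing used to predict unseen species (Efron and Thisted, 1976; Orlitsky, Suresh and Wu, 2016). Put $\zeta=\varepsilon^{62}$.

**Lemma 3.2.** *Let $H$ have degrees at most $\Delta$. Let $z_v=\psi_v(\theta_v,y_v^H)$, where the known functions $\psi_v:[0,1]^2\to[0,1]$ are $\varepsilon^{-1}$-Lipschitz in each argument. From one batch one can compute, in $Bm$ operations, a vector $\hat z$ with*
$$\|\mathbb E\hat z-z\|^2\le\zeta m,\qquad\mathrm{Cov}(\hat z)\preceq B\cdot\mathrm{Id},\tag{3.1}$$
*where $B=B(\Delta)=\exp\exp\big((\Delta/\varepsilon)^C\big)$.*

The central step is the following search for edges of a known graph $G\subseteq E$ on which the unknown vector $z$ is positive. Fix $\tau\in(0,1)$ and put $I=\zeta^{-1/2}$ and $\Gamma=\lceil B/\zeta\rceil$. Start from the guess $p^1=0\in\mathbb R^V$, and repeat for $i=1,\dots,I$:

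1. Let $S=\{v\mid p^i_v<\tau\}$. Among the edges of $G$ that avoid $S$, choose greedily a maximal subgraph $G_i$ with degrees at most $\Gamma$.
2. Let $A$ be the adjacency matrix of $G_i$ divided by $\Gamma$, and put $W_i=\frac12\big(A^2+\mathbb 1_S\mathbb 1_S^T/m\big)$.
3. With a fresh independent copy of $\hat z$, set $p^{i+1}=\big[p^i+W_i(\hat z-p^i)\big]_0^1$.

The output is $G'=G_1\cup\dots\cup G_I$. Its degrees are at most $I\Gamma$.

**Lemma 3.3.** *Let $z\in[0,1]^V$ and $\hat z$ satisfy (3.1), and let $\Gamma\le m$. Suppose that $G$ contains $4\tau m$ disjoint edges $uv$ with $z_u=z_v=1$. Then, with probability at least $1-C\sqrt\zeta/\tau^6$, the graph $G'$ contains $\tau^3m/8$ disjoint edges with $z_uz_v>0$.*

The reason is a dichotomy. Where the relevant part of $G$ is sparse, we can keep all of its edges. Where it is dense, averaging over neighbours removes the noise and improves the guess. Repeating the search gives the following result.

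**Theorem 3.4.** *Let $\log^*m\ge\varepsilon^{-13}$. From $\varepsilon^{-44}$ independent batches one can compute, in $C\varepsilon^{-45}m^2$ operations, a number $\hat M$ and a graph $H\subseteq E$ with degrees at most $\log\log m$ such that, for every $x$,*
$$\mathbb E\big[M_E(\theta)-M_H(\theta)\big]+\mathbb E\big|\hat M-M_E(\theta)\big|\le C\varepsilon m .$$

## 4 Sublinear Sample Complexity

We return to problem (1.1). Let $N\ge3$ and $\rho_N=(\log^*N)^{-1/150}$, so that $\rho_N\to0$.

**Theorem 4.1.** *Let $c\in[0,1]^{N\times N}$ and $n\ge\rho_NN$. There is a randomized procedure, using $O(N^2\log^*N)$ operations on real numbers, which returns a number $\hat T$ and a set $\hat H\subseteq\mathcal X^2$ of at most $CN\log\log N$ pairs. For all $r,s\in\Delta_N$,*
$$\mathbb E\,\big|\hat T-T_c(r,s)\big|\le C\rho_N$$
*and*
$$\mathbb E\min_{\pi\in\mathcal F(r,s)}\Big\{\langle c,\pi\rangle-T_c(r,s)+\pi\big(\mathcal X^2\setminus\hat H\big)\Big\}\le C\rho_N .$$

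In particular, for each $p\ge1$, the distance $W_p$ can be estimated consistently from $o(N)$ observations, uniformly over all $N$-point metric spaces of diameter one. The second bound concerns plans between the *true* distributions. Thus the sample tells us where to send the mass of points that were never observed.

**Theorem 4.2.** *Let $c\in[0,1]^{N\times N}$, $\lambda\ge0$ and $n\ge\rho_NN$. There is an estimator $\hat T_\lambda$ with $\mathbb E|\hat T_\lambda-T_{c,\lambda}(r,s)|\le C\rho_N$ for all $r,s\in\Delta_N$.*

For small $\lambda$, the proof replaces the entropy by a random perturbation of the cost. This is in the spirit of the random utility interpretation of regularized matching (Galichon and Salanié, 2022).

**Remark 4.3 (The support must be learned).** No set $\hat H$ of this size can be chosen without data. Fischer et al. (2002) construct bipartite graphs on $N$ vertices that split into $N^{\Omega(1/\log\log N)}$ induced matchings of linear size. Let $c$ be zero on the edges and one elsewhere, and let $r,s$ be uniform on the two sides of one matching. Then $\hat H$ must contain most of this matching. A set that works for all marginals therefore has $N^{1+\Omega(1/\log\log N)}$ pairs, as observed for matchings by Goel, Kapralov and Khanna (2012).

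### 4.1 Comparison to the Total Variation Distance

For total variation one saves a factor $\log N$ in the sample size. For general metrics no power of $\log N$ can be saved, even if one marginal is known.

**Theorem 4.4.** *For every $a>0$ there is $\varepsilon_a>0$ with the following property. For all large $N$ there are a metric on $\mathcal X$ with values in $\{0,1,2\}$ and a distribution $r\in\Delta_N$ such that every estimator $\hat W$ based on $n\le N/(\log N)^a$ observations from $s$ satisfies*
$$\sup_{s\in\Delta_N}\mathbb E\,\big|\hat W-W_1(r,s)\big|\ge\varepsilon_a .$$

The proof starts from moment matching (Wu and Yang, 2019), with weights modelled on Špalek (2008). It amplifies the hardness by composing priors, as in lower bounds for approximate degree (Sherstov, 2013). The amplifying step uses a variant of the graphs in Remark 4.3.

**Remark 4.5 (Size of the gain).** The sequence $\rho_N$ decays extremely slowly. Theorems 4.1 and 4.2 settle what is possible in principle, and they do not yield a practical estimator. The exact critical sample size, between $N/(\log N)^{o(1)}$ and $\rho_NN$, remains open.

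## 5 Applications

### 5.1 Colocalization Analysis

Klatt, Tameling and Munk (2020) measure the proximity of two protein distributions by $\langle h,\pi\rangle$, where $h=\mathbb 1\{c\le t\}$ and $\pi$ is a regularized plan. Without regularization the plan need not be unique. We therefore consider, for $h\in[0,1]^{N\times N}$ and $\eta\in(0,1]$, the range
$$[L_\eta,U_\eta]=\big\{\langle h,\pi\rangle\ \big|\ \pi\in\mathcal F(r,s),\ \langle c,\pi\rangle\le T_c(r,s)+\eta\big\}.$$
It contains the colocalization of every optimal plan. Since $\mathrm{KL}(\pi|r\otimes s)\le\log N$, it also contains that of the regularized plan whenever $\lambda\le\eta/\log N$.

**Corollary 5.1.** *If $n\ge\rho_NN$, then $L_\eta$ and $U_\eta$ can be estimated with mean absolute error at most $C\sqrt{\rho_N}/\eta^2$.*

### 5.2 Monotone Distributions

Let $\mathcal X$ carry a known partial order, and let $D(r)$ be the $\ell_1$-distance from $r$ to the increasing functions. Aliakbarpour et al. (2019) showed that testing $D(r)=0$ can require order $N/\log N$ observations, and gave sublinear tests for special orders. Theorem 3.4 covers all orders.

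**Corollary 5.2.** *For every partial order on $N$ points, $D(r)$ can be estimated from $n\ge\rho_NN$ observations with mean absolute error at most $C\sqrt{\rho_N}$.*

## A Proofs

### A.1 Proof of Theorem 2.1

For the first statement, use $y^H$ as a competitor in (2.1), and a minimizer of (2.1) in $[0,1]^V$ as a competitor in (2.2).

For the second, $y^{H'}$ lies in $P_H$, so strong convexity gives $\Psi_{H'}\ge\Psi_H+\frac\varepsilon2\|y^{H'}-y^H\|^2$. On each of the $k$ pairs the sum of the two prices increases by at least $\varepsilon$. Each pair thus contributes at least $\varepsilon^2/2$ to the squared norm.

For the third, take a maximal family of disjoint $5\varepsilon$-violated pairs. Raise the prices of its at most $2\varepsilon m$ endpoints to one, and then add $5\varepsilon$ to all prices. The resulting vector lies in $P_E$, so $M_E(\theta)\le\langle\theta,y^H\rangle+7\varepsilon m$. Now apply the first statement.

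For the fourth, consider on $y\ge0$, $\pi\ge0$ the Lagrangian
$$\mathcal L(y,\pi)=\langle\theta,y\rangle+\frac\varepsilon2\|y\|^2+\sum_{uv\in H}\pi_{uv}(g_{uv}-y_u-y_v).$$
It is minimized in $y$ by $y_v(\pi)=(\pi(v)-\theta_v)_+/\varepsilon$. The concave dual function $\mathcal D(\pi)=\mathcal L(y(\pi),\pi)$ has partial derivatives $g_{uv}-y_u(\pi)-y_v(\pi)$, so its gradient is $(2\Delta/\varepsilon)$-Lipschitz. By quadratic programming duality it has a maximizer $\pi^*$ with $\mathcal D(\pi^*)=\Psi_H$ and $y(\pi^*)=y^H$. Hence $\pi^*(v)\le2$ and $\|\pi^*\|^2\le4m$.

Start from $\pi^0=0$ and iterate $\pi^{t+1}=\big(\pi^t+\frac\varepsilon{2\Delta}\nabla\mathcal D(\pi^t)\big)_+$. For an $L$-Lipschitz gradient and step size $1/L$, the projected gradient method has optimality gap at most $L\|\pi^*-\pi^0\|^2/(2R)$ after $R$ steps (Beck and Teboulle, 2009, Theorem 3.1). Strong convexity of $\mathcal L$ in $y$ then yields
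$$\frac\varepsilon2\|y(\pi^R)-y^H\|^2\le\mathcal L(y^H,\pi^R)-\mathcal D(\pi^R)\le\Psi_H-\mathcal D(\pi^R)\le\frac{4\Delta m}{\varepsilon R}.$$
Put $\tilde y=[y(\pi^R)]_0^1$. By induction, $y_v(\pi^t)$ depends only on the capacities within distance $t$ of $v$.

Finally, for two inputs $\theta,\bar\theta$ let $a_t=\Delta\|\pi^t-\bar\pi^t\|_\infty+\|\theta-\bar\theta\|_\infty$. The two price vectors at step $t$ differ by at most $a_t/\varepsilon$ in each coordinate, and therefore $a_{t+1}\le2a_t$. This gives the Lipschitz bound. ∎

### A.2 Proof of Lemma 3.2

Apply Theorem 2.1 with $R=\lceil32\Delta/(\varepsilon^4\zeta)\rceil$ and put $\tilde z_v=\psi_v(\theta_v,\tilde y_v)$. Then $\|\tilde z-z\|^2\le\zeta m/4$. For the first bound in (3.1), it suffices to estimate each $\tilde z_v$ with bias at most $\sqrt\zeta/2$.

The quantity $\tilde z_v\in[0,1]$ is a known function of at most $b=(\Delta+1)^R$ of the variables $\xi_u=e^{-x_u}\in[0,1]$. Its Lipschitz constant for the supremum norm is at most $\Lambda=2^{R+1}\varepsilon^{-52}$. Take its Bernstein polynomial of degree $K=\lceil16\Lambda^2b/\zeta\rceil$ in each variable. The uniform error is at most $\Lambda\sqrt{b/K}\le\sqrt\zeta/4$. The absolute values of its monomial coefficients sum to at most $3^{Kb}$.

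We next estimate powers of $\xi_u$. For $x\ge0$ and $0\le w<1$, the Laguerre polynomials $L_i(x)=\sum_k\binom ik(-x)^k/k!$ satisfy (Szegő, 1975)
$$|L_i(x)|\le e^{x/2},\qquad(1-w)\sum_{i\ge0}w^iL_i(x)=e^{-xw/(1-w)}.$$
If $Z\sim\mathrm{Poi}(x)$, then $\mathbb E\big[(-1)^Z\binom iZ\big]=e^{-x}L_i(x)$. For $1\le j\le K$ put $w=1-1/j$ and
$$\phi_j(Z)=(1-w)\sum_{i<\ell}w^i(-1)^Z\binom iZ .$$
Then $|\phi_j|\le2^\ell$, and $|\mathbb E\phi_j(Z)-e^{-jx}|\le w^\ell\le e^{-\ell/K}$ for all $x\ge0$.

Choose $\ell=\lceil K\log(8b\,3^{Kb}/\sqrt\zeta)\rceil$. Define $\hat z_v$ by replacing every factor $\xi_u^j$, $j\ge1$, in the monomials of the Bernstein polynomial by $\phi_j(Z_u)$. By independence, the additional bias is at most $3^{Kb}\big((1+e^{-\ell/K})^b-1\big)\le\sqrt\zeta/4$.

Moreover $|\hat z_v|\le3^{Kb}2^{\ell b}$, and coordinates at distance greater than $2R$ are independent. Each row of the covariance matrix thus has at most $b^2$ nonzero entries, each bounded by $9^{Kb}4^{\ell b}$. Since $b$, $K$ and $\ell$ are at most $\exp((\Delta/\varepsilon)^C)$, the bounds on the covariance and on the number of operations follow. ∎

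### A.3 Proof of Lemma 3.3

The symmetric matrix $A$ has operator norm at most one, and $\operatorname{tr}A^2\le m/\Gamma$. Since $\Gamma\le m$, it follows that $0\preceq W_i\preceq\mathrm{Id}$ and $\operatorname{tr}W_i^2\le m/\Gamma$. The copy of $\hat z$ used in step $i$ is independent of $W_i$, so (3.1) gives
$$\mathbb E\|W_i(\hat z-z)\|^2\le\zeta m+Bm/\Gamma\le2\zeta m .$$
Put $e_i=z-p^i$, so that $\|e_i\|^2\le m$. Truncation does not increase the distance to $z$, and hence $\|e_{i+1}\|\le\|(\mathrm{Id}-W_i)e_i\|+\|W_i(\hat z-z)\|$. Using $(\mathrm{Id}-W_i)^2\preceq\mathrm{Id}-W_i$, we obtain
$$\mathbb E\|e_{i+1}\|^2\le\mathbb E\|e_i\|^2-\mathbb E\,e_i^TW_ie_i+5\sqrt\zeta\,m .$$
Summation over $i$ gives $\mathbb E\min_ie_i^TW_ie_i\le6\sqrt\zeta\,m$. By Markov's inequality, with the stated probability some step satisfies $e_i^TW_ie_i\le\tau^6m/32$. At this step, writing $p=p^i$,
$$\|A(z-p)\|\le\frac{\tau^3}4\sqrt m,\qquad\sum_{v\in S}z_v\le\sum_{v\in S}p_v+\frac{\tau^3m}4\le2\tau m .$$

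By the second inequality, at least $2\tau m$ of the given disjoint edges avoid $S$. If $\tau m$ of them belong to $G_i$, we are done. Otherwise $\tau m$ of them do not, and by maximality each of these has an endpoint of degree $\Gamma$ in $G_i$. As $p\ge\tau$ outside $S$, we get $p^TAp\ge\tau^3m$. Therefore
$$z^TAz=p^TAp+(z+p)^TA(z-p)\ge\tau^3m/2 .$$
So $G_i$ has at least $\tau^3m\Gamma/4$ edges with $z_uz_v>0$. Its degrees are at most $\Gamma$, and a greedy choice finds $\tau^3m/8$ disjoint ones among them. ∎

### A.4 Proof of Theorem 3.4

Put $\tau=\varepsilon^3/16$, $J=2^{18}\varepsilon^{-12}+1$ and $H_0=\emptyset$. Round $j=0,\dots,J-1$ uses $I$ fresh batches. For each pair $t_1,t_2\in\{0,\varepsilon,\dots,1\}$, run the search of Section 3 with
$$G=\{uv\in E\mid g_{uv}\ge t_1+t_2+3\varepsilon\},\qquad z_v=\Big[1-\frac{y_v^{H_j}-t_l}\varepsilon\Big]_0^1\quad(v\in V_l,\ l=1,2),$$
using the estimates of Lemma 3.2. Obtain $H_{j+1}$ by adding all the outputs to $H_j$. Finally put $H=H_J$. With one more batch, apply Lemma 3.2 to $z_v=\theta_vy_v^H$ and let $\hat M=\sum_v\hat z_v$.

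*Resources.* We use $JI+1\le\varepsilon^{-44}$ batches. The degrees of $H_j$ are at most $\Delta_j$, where $\Delta_0=1$ and
$$\Delta_{j+1}=\Delta_j+4\varepsilon^{-2}I\,\lceil B(\Delta_j)/\zeta\rceil .$$
For small $\varepsilon$ this gives $\Delta_{j+1}/\varepsilon\le\exp\exp\exp(\Delta_j/\varepsilon)$. Hence $\log^*\Delta_{J+1}\le C\varepsilon^{-12}\le\log^*m-3$. All degrees, and all values of $B$ and $\Gamma$, are therefore at most $\log\log m$. There are at most $C\varepsilon^{-45}$ search steps, and each takes $O(m^2)$ operations.

*Accuracy.* Condition on the rounds before round $j$. Suppose that $E$ contains $\varepsilon m$ disjoint pairs that are $5\varepsilon$-violated by $y^{H_j}$. Round the two prices of each pair up to multiples of $\varepsilon$. There are at most $4\varepsilon^{-2}$ outcomes, so some outcome $(t_1,t_2)$ is shared by $\varepsilon^3m/4=4\tau m$ pairs. These pairs lie in the corresponding graph $G$ and have $z_u=z_v=1$.

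Conversely, every edge of this $G$ with $z_uz_v>0$ is $\varepsilon$-violated. By Lemma 3.3 and Theorem 2.1, with conditional probability at least $1-C\varepsilon^{13}$,
$$\Psi_{H_{j+1}}\ge\Psi_{H_j}+\varepsilon^3\tau^3m/32=\Psi_{H_j}+2^{-17}\varepsilon^{12}m .$$
Since $0\le\Psi_{H_j}\le2m$, this increase cannot occur in all $J$ rounds. So, outside an event of probability $CJ\varepsilon^{13}\le C\varepsilon$, the supposition fails in some round $j$. In that case Theorem 2.1 gives
$$M_E(\theta)\le M_{H_j}(\theta)+8\varepsilon m\le M_H(\theta)+8\varepsilon m .$$
As $0\le M_E(\theta)-M_H(\theta)\le m$ always, its expectation is at most $C\varepsilon m$.

Lastly, (3.1) gives $\mathbb E|\hat M-\langle\theta,y^H\rangle|\le\sqrt\zeta\,m+\sqrt{m\log\log m}\le C\varepsilon m$. The first statement of Theorem 2.1 completes the proof. ∎

### A.5 Proof of Theorem 4.1

By enlarging $C$ we may assume that $\rho_N$ is small. Put $\delta=1/\lceil1/\rho_N\rceil$, $\varepsilon=\delta^3$ and $k=\varepsilon^{-44}$. Discard observations so that $n=\lceil\delta N\rceil$.

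*Splitting heavy points.* We use the flattening device of Diakonikolas and Kane (2016). If a point occurs $a$ times among the first $n_0=\lfloor n/2\rfloor$ observations from $r$, split it into $a+1$ copies, which share its mass equally and inherit its costs. Do the same for $s$. This leaves $T_c$ and $T_{c,\lambda}$ unchanged, since plans can be split evenly and merged back.

We obtain distributions $r',s'$ on sets $V_1,V_2$ with $2N\le m\le3N$ points in total. For $a\sim\mathrm{Bin}(n_0,q)$ one has $\mathbb E(a+1)^{-1}\le((n_0+1)q)^{-1}$. Hence the vector $\mu=(r',s')\in\mathbb R^V$ satisfies
$$\mathbb E\|\mu\|^2\le4/n .\tag{A.1}$$

*Forming batches.* Assign each remaining observation to a uniformly chosen copy of its point. This gives samples from $r'$ and $s'$. Cut each sample into $k$ groups with independent $\mathrm{Poi}(n/(4k))$ sizes. The observations run out with probability at most $8/n$, and in that case we return $\hat T=0$ and $\hat H=\emptyset$. Up to this event, we have $k$ independent batches with $x_v=n\mu_v/(4k)$.

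Put $g=1-c/2$ and $\theta_v=\min(1,\delta n\mu_v)=\min(1,4k\delta x_v)$. As a function of $e^{-x_v}$, this has Lipschitz constant at most $4ek\le\varepsilon^{-50}$. Also $\log^*m\ge\delta^{-39}=\varepsilon^{-13}$. So Theorem 3.4 applies conditionally on the splitting, and it takes $C\delta^{-135}N^2=O(N^2\log^*N)$ operations.

*The value.* Since $g\ge0$, we have $M_E(\delta n\mu)=\delta n\,(1-T_c(r,s)/2)$. Furthermore $\|\delta n\mu-\theta\|_1\le(\delta n)^2\|\mu\|^2$. By (A.1) and Theorem 3.4, both $\hat M/(\delta n)$ and $M_H(\theta)/(\delta n)$ differ from $1-T_c(r,s)/2$ by at most
$$4\delta+\frac{C\varepsilon m}{\delta n}\le C\delta$$
in mean absolute value. Thus $\hat T=[2-2\hat M/(\delta n)]_0^1$ satisfies the first bound.

*The support.* Divide a maximizer for $M_H(\theta)$ by $\delta n$. This is a partial plan on $H$ with gain $1-T_c(r,s)/2-\omega$, where $\mathbb E\omega\le C\delta$. Complete it to $\pi\in\mathcal F(r',s')$ by adding a mass $u$. All gains are at least $1/2$, so
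$$1-\langle c,\pi\rangle/2\ge1-T_c(r,s)/2-\omega+u/2 .$$
That is, $\langle c,\pi\rangle-T_c(r,s)+u\le2\omega$. Merge the copies and let $\hat H$ be the image of $H$. ∎

### A.6 Proof of Theorem 4.2

Let $\lambda>0$, and restrict the marginals to their supports in the analysis. By entropic duality, the optimal plan is $\pi_{uv}=r_us_vp_{uv}$, where
$$p_{uv}=e^{(\alpha_u+\beta_v-c_{uv})/\lambda},\qquad T_{c,\lambda}(r,s)=\langle\alpha,r\rangle+\langle\beta,s\rangle .$$
The potentials have oscillation at most one. If we normalize them by $\langle\alpha,r\rangle=\langle\beta,s\rangle\ge0$, Jensen's inequality gives $|\alpha|,|\beta|\le1$. The same holds for any other marginals.

*The case $\lambda\ge12/\log N$.* Here the empirical cost works, by an argument as in Rigollet and Stromme (2025). The empirical dual objective
$$\hat{\mathcal D}(\alpha,\beta)=\langle\alpha,\hat r_n\rangle+\langle\beta,\hat s_n\rangle-\lambda\sum_{u,v}\hat r_{n,u}\hat s_{n,v}\big(e^{(\alpha_u+\beta_v-c_{uv})/\lambda}-1\big)$$
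is concave and has a maximizer bounded by one. At the true potentials, therefore,
$$0\le T_{c,\lambda}(\hat r_n,\hat s_n)-\hat{\mathcal D}(\alpha,\beta)\le2\|\nabla\hat{\mathcal D}(\alpha,\beta)\|_1 .$$
Since $\sum_vs_vp_{uv}=\sum_ur_up_{uv}=1$, we have $\mathbb E\|\nabla\hat{\mathcal D}(\alpha,\beta)\|_1\le2\|p-1\|_\infty/\sqrt n$ and
$$\mathbb E\big|\hat{\mathcal D}(\alpha,\beta)-T_{c,\lambda}(r,s)\big|\le(2+\lambda\|p-1\|_\infty)/\sqrt n .$$
As $\|p-1\|_\infty\le e^{3/\lambda}-1$, the risk is at most $CN^{1/4}/\sqrt n\le C\rho_N$.

*The case $\lambda<12/\log N$.* Split the points as in A.5, and call the new marginals $r,s$ again. By (A.1), $\kappa=m(\|r\|^2+\|s\|^2)$ has mean at most $C/\rho_N$. With independent uniform variables $U_{uv}$ on $[0,1]$, put
$$c'_{uv}=c_{uv}+\lambda\log_+(mU_{uv})\in[0,25].$$
The remaining steps of A.5, applied to $c'/25$, estimate $T_{c'}(r,s)$ with risk $C\rho_N$. It thus suffices to show, conditionally on the splitting and with $A=\log m$, that
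$$\mathbb E\,\big|T_{c'}(r,s)-T_{c,\lambda}(r,s)\big|\le C(\kappa+\log A)/A .\tag{A.2}$$

For an upper bound, let $q_{uv}=\min(1,A^2m\pi_{uv})$ and $\pi'_{uv}=\pi_{uv}\mathbb 1\{U_{uv}\le q_{uv}\}/q_{uv}$. The $u$-th row sum of $\pi'$ has mean $r_u$ and variance at most $r_u/(A^2m)$, and likewise for columns. So the marginals of $\pi'$ have total $\ell_1$-error at most $2/A$ in expectation. Integrating bounded optimal potentials for $T_{c'}$ against $\pi'$ gives
$$\mathbb E\,T_{c'}(r,s)\le\sum_{u,v}\pi_{uv}\big(c_{uv}+\lambda\log_+(A^2m^2\pi_{uv})\big)+\frac CA\le T_{c,\lambda}(r,s)+\lambda(1+2\log A+\kappa)+\frac CA .$$
The last step uses $\log_+(A^2m^2\pi_{uv})\le\log_+p_{uv}+2\log A+mr_u+ms_v$ and $\sum\pi_{uv}\log_+p_{uv}\le\mathrm{KL}(\pi|r\otimes s)+1$.

For a lower bound, call $uv$ *bad* if $c'_{uv}<\alpha_u+\beta_v-4\lambda\log A$. This has probability at most $p_{uv}/(mA^4)$. The points with mass outside $[1/(Am),A/m]$ carry total mass at most $(1+\kappa)/A$. Among the other points, the expected number of bad pairs is at most $m/A^2$, and any plan puts mass at most $A/m$ on each pair. Hence the largest mass $Y$ that a plan can put on bad pairs has $\mathbb EY\le(2+\kappa)/A$. Since $c'\ge0$ and $\alpha_u+\beta_v\le2$,
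$$T_{c'}(r,s)\ge T_{c,\lambda}(r,s)-4\lambda\log A-2Y .$$
We have bounded the mean of $T_{c'}-T_{c,\lambda}$ from above, and also the mean of its negative part. As $\lambda\le C/A$, this proves (A.2). ∎

### A.7 Proof of Theorem 4.4

For a finite partially ordered set $Q$ and weights $w\in\mathbb R^Q$, let
$$F(w)=\max_{U\subseteq Q\text{ upward closed}}\ \sum_{v\in U}w_v=\max\big\{\langle w,f\rangle\ \big|\ f:Q\to[0,1]\text{ increasing}\big\}.$$
The function $F$ is nonnegative, positively homogeneous and $1$-Lipschitz for the $\ell_1$-norm. We first show that it can be far from all polynomials of low degree.

**Lemma A.1.** *For each $K\ge2$ there are a partially ordered set $Q$ with $m\le\exp(CK^2\log K)$ elements, a vector $o\in\{0,1\}^Q$ and probability measures $\Pi_0,\Pi_1$ on $[0,1]^Q$ with equal moments up to total degree $K$, such that*
$$\int F(z-o)\,d(\Pi_1-\Pi_0)(z)\ge m/50 .$$

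*Proof.* Let $D=C_1K^2$ for a large integer $C_1$, and let $h=\lceil100\sqrt D\rceil$. Hoeffding's inequality and a greedy choice give a set $\mathcal C\subseteq\{\pm1\}^D$ with $|\mathcal C|\ge\frac12e^{D/128}$, such that $|\langle u,u'\rangle|\le D/8$ for distinct $u,u'\in\mathcal C$.

For $x\in\mathbb Z^D$ put $\omega(x)=\prod_i(h-|x_i|)_+^2$. Each normalized factor has Hellinger affinity at least $1-3/(2h^2)$ with its unit shifts. For $u\in\{\pm1\}^D$, therefore,
$$\sum_x|\omega(x+u)-\omega(x)|\le\frac{2\sqrt{3D}}h\sum_x\omega(x)\le\frac1{25}\sum_x\omega(x).\tag{A.3}$$

Let $Q$ consist of a lower and an upper layer. Each contains $\omega(x)$ elements of type $(x,j)$ for every $x\in\mathbb Z^D$ and $j\in\{0,1,2,3\}$. Thus $m\le8h^{3D}$. Let $o$ be the indicator of the upper layer. Given $\mathcal A\subseteq\mathcal C$, place the lower elements of type $(x,j)$ below the upper elements of type $(x+u',j)$ for all $u'\in\mathcal A$. Write $F_{\mathcal A}$ for the resulting function $F$. For $u\in\mathcal C$ define, on both layers,
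$$z^u(x,j)=\tfrac12+\tfrac12\cos\big(\pi\langle u,x\rangle/D+\pi j/2\big).$$

Suppose $u\in\mathcal A$. We have $z^u(x+u,j)-1=-z^u(x,j)$. By (A.3), all but $m/50$ lower elements can be matched to distinct elements above them of opposite weight. Upper weights are nonpositive, so $F_{\mathcal A}(z^u-o)\le m/50$.

Suppose $u\notin\mathcal A$. Then $z^u$ differs by at most $\pi/16<1/5$ between comparable elements. Hence $f=\frac56(z^u+o/5)$ is increasing with values in $[0,1]$. The averages of $z^u$ and $(z^u)^2$ over $j$ are $1/2$ and $3/8$. This gives $F_{\mathcal A}(z^u-o)\ge\langle z^u-o,f\rangle=m/16$.

The argument of the cosine is $O(h)$. Taylor expansion, followed by a slight contraction towards $1/2$, yields $\tilde z^u\in[0,1]^Q$ with $\|\tilde z^u-z^u\|_\infty\le1/100$, whose coordinates are polynomials in $u$ of degree at most $Ch$.

Assume that, for every $\mathcal A$, some polynomial $P_{\mathcal A}$ of degree at most $K$ is within $m/100$ of $F_{\mathcal A}(\cdot-o)$ on $[0,1]^Q$. Then $u\mapsto P_{\mathcal A}(\tilde z^u)-m/24$ is negative on $\mathcal A$ and positive on $\mathcal C\setminus\mathcal A$. So the polynomials of degree at most $k=CKh$ on $\{\pm1\}^D$ realize every sign pattern on $\mathcal C$, and they form a space of dimension at least $|\mathcal C|$. But this dimension is at most $(eD/k)^k$, and $k/D\le C/\sqrt{C_1}$. For large $C_1$ this is a contradiction.

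Hence some $F_{\mathcal A}(\cdot-o)$ has uniform distance at least $m/100$ from the polynomials of degree at most $K$. By the Hahn–Banach theorem, there is a signed measure of total variation norm one that annihilates these polynomials and gives this function an integral of at least $m/100$. Take twice its positive and negative parts. ∎

We turn to the theorem. Fix $J$ with $2(4/5)^J<a$, and let $N\to\infty$. Put
$$L_j=(2\log N)^{(4/5)^{J-j}}\quad(0\le j\le J),\qquad K_0=\lceil L_0\rceil,\qquad\delta=1/(2K_0^2).$$
We construct *blocks* of levels $j=0,\dots,J$. A block is a partially ordered set with two laws $\mathbb P_0,\mathbb P_1$ for its weights $w=w^+-w^-$. Let $\mathbb Q_0,\mathbb Q_1$ be the corresponding laws of the conditionally independent counts $\mathrm{Poi}(\delta w_v^-)$. A block of level $j$ will contain $\ell_j$ blocks of level zero and satisfy
$$0\le F\le\ell_j,\qquad\mathbb E_1F-\mathbb E_0F\ge\beta_j\ell_j,\qquad\|\mathbb Q_1-\mathbb Q_0\|_1\le e^{-L_j},\tag{A.4}$$
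where $\beta_j>0$ does not depend on $N$.

*Level zero.* On $\mathcal N=\{i^2\mid0\le i\le K_0\}\cup\{2,3\}$ define
$$\sigma(t)=K_0!^2\Big/\prod_{t'\in\mathcal N\setminus\{t\}}(t'-t).$$
This is a multiple of a divided difference, so it annihilates the polynomials of degree at most $K_0$. We have $\sigma(0)=1/6$. For $t=2,3$ we have $|\sigma(t)|^{-1}=t\prod_{i=1}^{K_0}|1-t/i^2|\ge1/C$. For $i\ge1$, the identity
$$\prod_{0\le l\le K_0,\ l\ne i}|l^2-i^2|=\tfrac12(K_0-i)!\,(K_0+i)!\ge\tfrac12K_0!^2$$
gives $|\sigma(i^2)|\le C/i^4$. Hence $\sum_t(1+t)|\sigma(t)|\le C$.

Let $Y$ follow the normalized positive part of $\sigma$ under $\mathbb P_1$, and the normalized negative part under $\mathbb P_0$. The two laws share their first $K_0$ moments, and their common mean is at most $C$. Moreover $\mathbb P_1(Y=0)\ge1/C$ and $\mathbb P_0(Y=0)=0$.

The block consists of an element of weight $1$ below an element of weight $-Y$, so that $F=\mathbb 1\{Y=0\}$. Expanding the Poisson probabilities in powers of $\delta Y$ gives
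$$\|\mathbb Q_1-\mathbb Q_0\|_1\le\sum_{l>K_0}\frac{(2\delta K_0^2)^l}{l!}\le e^{-L_0}.$$
This proves (A.4) for $j=0$.

*From level $j$ to level $j+1$.* Take $Q$ from Lemma A.1 with $K=\lfloor L_j^{1/3}\rfloor$, so that $\log m=o(L_j)$. Put $b=\lceil(200/\beta_j)^2\rceil$, and write $\mu_i=\mathbb E_iF$ for the means at level $j$. Below each $v\in Q$ attach $b$ blocks of level $j$, so that $\ell_{j+1}=mb\ell_j$. Give $v$ the deterministic weight
$$w_v=-b\big(\mu_0+o_v(\mu_1-\mu_0)\big)\in[-b\ell_j,0].$$
Under the new law $\mathbb P_i$, first draw $z\sim\Pi_i$. Then draw all attached blocks independently, those below $v$ from the mixture $(1-z_v)\mathbb P_0+z_v\mathbb P_1$ of level $j$.

An upward closed set that meets a block below $v$ contains $v$. The new value of $F$ is therefore the value on $Q$ for the effective weights $w_v+\sum F(\text{blocks below }v)$. Given $z$, these have means $b(\mu_1-\mu_0)(z_v-o_v)$ and standard deviations at most $\sqrt b\,\ell_j$. The new difference of means is thus at least
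$$\frac{mb\,\beta_j\ell_j}{50}-2m\sqrt b\,\ell_j\ge\frac{\beta_j}{100}\,\ell_{j+1}.$$

Given $z$, the counts in the attached blocks follow a product of $mb$ factors $\mathbb Q_0+z_v(\mathbb Q_1-\mathbb Q_0)$. The other counts carry no information. Expand the product and integrate against $\Pi_1-\Pi_0$. All terms with at most $K$ factors $\mathbb Q_1-\mathbb Q_0$ cancel. For large $N$, the new $\ell_1$-distance is at most
$$\sum_{l>K}\big(mb\,e^{-L_j}\big)^l\le2e^{-L_j^{4/3}/2}\le e^{-L_j^{5/4}}=e^{-L_{j+1}}.$$
This proves (A.4) with $\beta_{j+1}=\beta_j/100$.

*Conclusion.* Constants may now depend on $J$. A block of level $J$ has at most $(J+2)\ell_J=N^{o(1)}$ elements. Its positive weights are deterministic and sit on minimal elements. Its negative mass $\|w^-\|_1$ is at most $N^{o(1)}$ and has the same mean $O(\ell_J)$ under both laws.

Take the disjoint union of $\lfloor(N-2)/((J+2)\ell_J)\rfloor$ independent blocks, all drawn from $\mathbb P_0$ or all from $\mathbb P_1$. Add two isolated elements with deterministic weights, one positive and one at most $-N$, such that $\|w^+\|_1=\mathbb E\|w^-\|_1=S$ with $S\asymp N$. Add isolated elements of weight zero to reach $N$ points.

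Put $r=w^+/S$ and $s=w^-/\|w^-\|_1$. Let distinct points have distance one if they are comparable, and two otherwise. The supports of $r$ and $s$ are disjoint, and the max-flow min-cut theorem gives
$$W_1(r,s)=1+F(r-s).$$
Also $|F(r-s)-F(w)/S|\le|1-\|w^-\|_1/S|$. By Chebyshev's inequality, $F(w)/S$ and $\|w^-\|_1/S$ are within $o(1)$ of their means with probability tending to one. By (A.4), $W_1(r,s)$ thus concentrates under the two priors at values that differ by at least a constant $\gamma>0$.

On the other hand, the two laws of all the counts have $\ell_1$-distance at most $Ne^{-L_J}=1/N$. With probability tending to one, the total count exceeds $\delta N/2\ge N/(\log N)^a$. Listing the counted points in random order then provides $n$ independent observations from $s$. Hence, under one of the priors, any estimator errs by at least $\gamma/3$ with probability at least $1/3$. Take $\varepsilon_a=\gamma/9$. ∎

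### A.8 Proof of Corollary 5.1

For $t\ge0$ put $c_t=(tc+1-h)/(1+t)\in[0,1]^{N\times N}$. Linear programming duality gives $U_\eta=\min_{t\ge0}\Phi(t)$, where
$$\Phi(t)=1+t\big(T_c(r,s)+\eta\big)-(1+t)\,T_{c_t}(r,s).$$
The function $\Phi$ is $2$-Lipschitz, with $\Phi(t)\ge t\eta$ and $\Phi(0)\le1$. So the minimum is attained in $[0,1/\eta]$.

Estimate $\Phi$ by Theorem 4.1 on a grid of mesh $\sqrt{\rho_N}$ in this interval, and take the smallest value. There are at most $C/(\eta\sqrt{\rho_N})$ grid points, each with mean error at most $C\rho_N/\eta$. This gives the bound for $U_\eta$. For $L_\eta$, replace $h$ by $1-h$. ∎

### A.9 Proof of Corollary 5.2

Let $\nu_t$ be the largest number of disjoint pairs $u\prec v$ with $r_u>t\ge r_v$. This is the distance from $\mathbb 1\{r>t\}$ to the increasing functions, by Fischer et al. (2002) and König's theorem. Moreover $D(r)=\int_0^\infty\nu_t\,dt$ (Berman, Raskhodnikova and Yaroslavtsev, 2014).

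Let $V_1,V_2$ be copies of $\mathcal X$ and $g_{uv}=\mathbb 1\{u\prec v\}$. Then $\nu_t$ equals $M_E$ at the capacities $\mathbb 1\{r>t\}$ on $V_1$ and $\mathbb 1\{r\le t\}$ on $V_2$. Take $\delta,\varepsilon,k,n$ as in A.5, and put $h=\delta/N$ and $\bar t=\delta^{-3}h$.

For $0\le i<\delta^{-3}$, let $\theta^i$ equal $[r/h-i]_0^1$ on $V_1$ and $1-[r/h-i]_0^1$ on $V_2$. For $t\in[ih,(i+1)h)$, these capacities differ from the indicators only at points with $ih<r_u<(i+1)h$. Hence $h\sum_iM_E(\theta^i)$ is within $2Nh=2\delta$ of $\int_0^{\bar t}\nu_t\,dt$.

Use one half of the sample for $V_1$ and the other for $V_2$, and form $k$ batches with $x_v=nr_v/(4k)$. Each $\theta^i_v$ varies only where $x_v\le1$, with slope at most $4k/\delta^2$, so Definition 3.1 applies. Theorem 3.4 estimates $h\sum_iM_E(\theta^i)$ with mean error at most $C\bar t\varepsilon N=C\delta$.

The remaining integral equals $D(r\vee\bar t)$, which we estimate by $D(\hat r_n\vee\bar t)$. The function $D$ is $1$-Lipschitz and $n\bar t\ge1/\delta$. So the mean error of this part is at most
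$$\sum_{r_u\ge\bar t/2}\sqrt{\frac{r_u}n}+\sum_{r_u<\bar t/2}\frac{2r_u}{n\bar t}\le\sqrt{\frac2{n\bar t}}+\frac2{n\bar t}\le C\sqrt\delta .\qquad∎$$
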